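\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\bigskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\yl}{\underline{y}}

\begin{document}

\title{Moral Consumers and the First Best}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much environmental policy can achieve when consumers are partly Kantian. Consumers have \emph{homo moralis} preferences and private tastes. There are many goods, income effects and general externalities, and the planner may use any anonymous policy. If all $n$ consumers have degree of morality at least $\kappa>0$, a quota system without prices brings every equilibrium within order $1/(\kappa\sqrt n)$ of the utilitarian optimum over any given finite set of production plans. The system uses no information about tastes or environmental damage. When consumers share one degree of morality and one strategy, morality is worthless if $\kappa\sqrt n\to0$. If $\kappa\sqrt n\to\infty$, we determine the least attainable welfare loss in smooth economies, including its constant. For any distribution of morality below one, and under a mild condition on tastes, the limit of optimal welfare depends on that distribution only through the share of entirely selfish consumers. If this share is zero, the limit is the first best.
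\end{abstract}

\noindent\textbf{Keywords}: morality, environment, quotas, mechanism design.

\noindent\textbf{JEL codes}: H23, H21, Q58, D62, D82

\section{Introduction}

A planner can make selfish consumers pay for the environmental harm they cause, but cannot make them reveal how much they need. A carbon tax with a uniform rebate falls hardest on those who can least do without fuel, and an offer to compensate them invites everybody to claim the same need. With income effects, the utilitarian first best is therefore usually out of reach \citep{mirrlees71,hammond79}.

\citet{fw26} ask how policy should change when consumers have the \emph{homo moralis} preferences of \citet{aw13,aw16}. A consumer with degree of morality $\kappa$ judges a strategy by how she would fare if each other consumer adopted it with probability $\kappa$. In their quasi-linear market, a Pigovian tax that consumers understand leaves morality with nothing to do, and so can a tight cap with tradable allowances. They single out many goods and income effects as the important open case. In that case prices leave a gap between the second best and the first best, and the question is how much of it morality can close. A natural guess is a share of order $\kappa$. We show that in a large population it can close the whole gap, however small $\kappa$ is.

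We consider $n$ consumers whose tastes and degrees of morality are private information. Utility depends on a consumer's own bundle and on aggregate production, which is the source of environmental harm. The planner is not confined to taxes and may use any anonymous mechanism.

Our first result concerns a cap without trade. Consumers vote on the cap, and each asks for the bundle she wants, free of charge. If requests exceed the cap, they are rationed more than proportionally. A moral consumer who contemplates asking for more finds that, were some others to do likewise, the rationing would outweigh her gain. She therefore treats the per capita cap as a budget, to be spread over the situations in which she might find herself. This is the utilitarian planner's problem. Theorem~\ref{thm:quota} shows that \emph{every} equilibrium is within order $1/(\kappa\sqrt n)$ of the best outcome available under the caps on the ballot, where $\kappa$ is a lower bound on morality. The planner need not know preferences, their distribution or the environmental damage, and no convexity is required.

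Suppose next that consumers are equally moral and follow a common strategy. How much morality is needed, and what is the best a planner can do with it? Theorem~\ref{thm:rate} shows that the critical degree is $1/\sqrt n$. Below it, no policy improves asymptotically on the second best for selfish consumers. Above it, we find the exact asymptotics of the least welfare loss in smooth economies. For fixed $\kappa$ and finely spaced types, this loss is approximately
\[
\frac{1-\kappa}{\kappa}\cdot\frac{\sd(c)}{\sqrt{n\log n}},
\]
where $\sd(c)$ is the standard deviation of first-best expenditure at Pigovian prices, measured in utility.

Suppose finally that morality has an arbitrary distribution on $[0,1)$. Theorem~\ref{thm:hetero} gives the limit of optimal welfare over all policies and all equilibria. It is the value of a standard second-best program from which the incentive constraints of all consumers with $\kappa>0$ have been deleted. Only the share of entirely selfish consumers matters.

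Section~\ref{sec:model} sets up the model. Section~\ref{sec:quota} studies the quota system and Section~\ref{sec:optimal} optimal policy. Section~\ref{sec:ext} adds unaware consumers and aggregate uncertainty. Section~\ref{sec:lit} reviews earlier work and Section~\ref{sec:concl} concludes. An appendix collects the proofs.

\section{Model}\label{sec:model}

\subsection{Consumers and goods}

There are $n$ consumers and $L$ goods. Each consumer receives a bundle from a compact set $X\subset[0,1]^L$ that contains $0$. Per capita production $y$ is chosen from a compact set $Y\subset(0,1]^L$, and $\yl>0$ is the smallest coordinate of any point in $Y$. An outcome $(x_1,\dots,x_n,y)$ is \emph{feasible} if $\bar x=\frac1n\sum_ix_i\le y$. Vector inequalities hold coordinatewise, and a scalar added to a vector is added to every coordinate.

Consumer $i$ privately observes her type $\theta_i$, which describes her tastes and needs. Types are drawn independently from a distribution $p$ with full support on a finite set $\Theta$. Hedonic utility $u(\theta,x,y)$ is continuous, is normalized to lie in $[0,1]$, and satisfies $u(\theta,x,y)\ge u(\theta,0,y)$.

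The argument $y$ carries the externalities. They may be nonlinear, differ across types, and interact with own consumption, as congestion does. Goods may be indivisible, and one of them may be leisure. Up to normalization, a version of the market in \citet{fw26} with one variety and finitely many valuations is obtained from $X=\{0,1\}\times[0,1]$ and $u=\theta x_1+x_2-zy_1$.

An \emph{allocation rule} $f$ assigns a lottery $f(\theta)$ over $X$ to each type. We extend $u$ to lotteries by taking expectations, and write $m(f)$ for the mean bundle under $p$ and $f$. To \emph{thin} $f$ by the factor $a$ is to follow it with probability $a$ and assign $0$ otherwise. Let
\[
W^*(y)=\max_{f:\,m(f)\le y}\ \sum_\theta p(\theta)u(\theta,f(\theta),y),\qquad W^*=\max_{y\in Y}W^*(y).
\]
Thinning shows that $W^*(y)$ is continuous. We call $W^*$ the \emph{first best} and fix a maximizer $(y^*,f^*)$.

Let $\hat p$ be the empirical distribution of types and $\|\cdot\|$ the total variation distance. Average utility $\bar u$ in any feasible outcome satisfies
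\begin{equation}\label{eq:fb}
\bar u\le W^*+\|\hat p-p\|.
\end{equation}
Indeed, give type $\theta$ a draw from the bundles received by that type with probability $\min\{1,\hat p(\theta)/p(\theta)\}$, and $0$ otherwise. This rule has mean at most $y$ and value at least $\bar u-\|\hat p-p\|$. Thus even a fully informed planner cannot beat $W^*$ by more than $O(n^{-1/2})$ in expectation.

\subsection{Policies and hedonic utility}

A \emph{policy} consists of a compact metric space $M$ of messages and a measurable rule that maps each profile in $M^n$ to a lottery over feasible outcomes. Policies are anonymous: permuting the messages permutes the bundles. A \emph{strategy} $\sigma$ maps types to lotteries over $M$, and $\Sigma$ is the set of strategies, with the weak topology. Consumers who use the same strategy randomize independently. A policy thus defines a symmetric game, in which $\pi(\sigma;\sigma_{-i})$ is the ex ante expected hedonic utility of a consumer who uses $\sigma$ against $\sigma_{-i}$.

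\subsection{Moral utility}

We use the preferences of \citet{aw16} in the same way as \citet{fw26}. A consumer with degree of morality $\kappa\in[0,1]$ evaluates $\sigma$ in a thought experiment where the others independently switch to $\sigma$ with probability $\kappa$. As $\pi$ is affine in each strategy, her moral utility is
\[
U_\kappa(\sigma;\sigma_{-i})=\pi\bigl(\sigma;((1-\kappa)\sigma_j+\kappa\sigma)_{j\ne i}\bigr).
\]
She is \emph{selfish} if $\kappa=0$. Degrees of morality are private and are drawn from a distribution $G$, independently of each other and of types.

\subsection{Consumer equilibrium}

An \emph{equilibrium} specifies for each consumer $i$ a joint distribution of $(\kappa_i,\sigma_i)$ with first marginal $G$, such that almost surely $\sigma_i$ maximizes $U_{\kappa_i}(\cdot\,;\bar\sigma_{-i})$, where $\bar\sigma_j=\E[\sigma_j]$. The pairs are independent of each other and of types. This is Bayesian Nash equilibrium, with ties broken at random. An equilibrium is \emph{uniform} if all consumers almost surely use one and the same strategy.

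Welfare is expected average hedonic utility, $W=\E[\bar u]$. The planner thus gets no credit for outcomes that occur only in thought experiments. In a uniform equilibrium, moral and hedonic utility coincide, so $W$ then agrees with the criterion of \citet{fw26}.

\begin{example}\label{ex:fuel}
Good 1 is fuel and good 2 is clean. Let $X=[0,1]^2$ and $Y=\{y\ge\yl:y_1+y_2=1/2\}$. Up to normalization, let $u=\theta\sqrt{x_1}+\sqrt{x_2}-zy_1$, where $\theta\in\{1,3\}$ with equal probabilities. In the first best, both types get the same amount of the clean good and type 3 gets nine times as much fuel as type 1. This cannot happen if consumers exhaust equal budgets at common positive prices, as they would under a tax with a uniform rebate or under equally distributed tradable allowances.
\end{example}

\section{A quota system without trade}\label{sec:quota}

Fix a finite \emph{agenda} $A\subset Y$ and a number $K\ge4$, and let $n\ge2L/\yl$. Define the relative excess demand at cap $y$ by
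\[
e_y(x)=\max_l\Bigl(\frac{x_l}{y_l-L/n}-1\Bigr)^+ .
\]
The \emph{quota system} is the following policy.
\begin{enumerate}
\item Each consumer $i$ votes for a cap in $A$ and states a request $x_i(y)\in X$ for each $y\in A$.
\item With probability $n^{-1/2}$, the cap is drawn uniformly from $A$. Otherwise it is the vote of a uniformly drawn consumer. The chosen cap $y$ is produced.
\item Each consumer receives her request with probability $\exp(-Ke_y(\bar x(y)))$, where $\bar x(y)$ is the average request, and receives $0$ otherwise.
\end{enumerate}
One percent of excess demand thus cuts the chance of being served by about $K$ percent. If $A$ has one element, there is no vote and the system is a pure cap. Since $e^{-Ke_y(x)}x\le y-L/n$, the following standard rounding lemma makes the last step feasible with certainty.

\begin{lemma}\label{lem:round}
For any $x_1,\dots,x_n\in X$ and $a\in[0,1]$, there is a random set of consumers that contains each consumer with probability $a$ and whose bundles always sum to at most $a\sum_ix_i+L$.
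\end{lemma}

\begin{theorem}\label{thm:quota}
There is a constant $C$, depending only on $L$, $\yl$ and $|A|$, with the following property. For all $\Theta$, $p$ and $u$, and every $G$ with support in $[4/K,1]$, the quota system has an equilibrium, and every equilibrium satisfies
\[
W\ge\max_{y\in A}W^*(y)-\frac{CK}{\sqrt n}.
\]
The same bound holds almost surely for each consumer's moral utility.
\end{theorem}

If morality is known to be at least $\kappa$, the choice $K=4/\kappa$ gives a loss of order $1/(\kappa\sqrt n)$. Even this knowledge can be dispensed with. Let $K=4n^{1/4}$ and let the agenda become dense in $Y$ sufficiently slowly. This one sequence of policies, which depends only on $X$ and $Y$, drives welfare to $W^*$ in every equilibrium of every economy whose degrees of morality are bounded away from zero.

Three observations explain the result. First, excess demand cannot be substantial. Somebody asks for at least the average amount of the most overdrawn good. If she withdrew one percent of her requests, her chance of being served in her thought experiment would rise by about $K\kappa\ge4$ percent or more. Second, without excess demand, any consumer can ask for the allocation that attains $W^*(y)$ and be served in her thought experiment with probability close to one. Her actual requests must be at least about as valuable. Third, her own vote rarely decides anything, whereas the votes of those who hypothetically copy her decide with probability close to $\kappa$. Their types are unrelated to hers, so she votes for the cap that is best ex ante.

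The contrast with tradable allowances is instructive. There, additional demand raises a price, and the revenue flows back to consumers. Here it causes a real loss, and $K$ magnifies that loss until even a slightly moral consumer acts on it. In equilibrium the loss is almost never incurred.

\section{Optimal policy}\label{sec:optimal}

We now let the planner know $u$, $p$ and $G$ and choose among all policies.

\subsection{Large population benchmarks}

Let $\delta\in[0,1]$ be the share of selfish consumers. A \emph{plan} $(y,f_0,f_1)$ consists of $y\in Y$, a rule $f_0$ for the selfish and a rule $f_1$ for the others, with $\delta m(f_0)+(1-\delta)m(f_1)\le y$. For a lottery $\mu$ over plans, let $u_\mu(\theta;\theta',k)=\int u(\theta,f_k(\theta'),y)\,d\mu$. Define
\begin{align}
\Omega(\delta)=\max_\mu\ &\sum_\theta p(\theta)\bigl[\delta u_\mu(\theta;\theta,0)+(1-\delta)u_\mu(\theta;\theta,1)\bigr]\label{eq:omega}\\
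\text{subject to }\ &u_\mu(\theta;\theta,0)\ge u_\mu(\theta;\theta',k)\quad\text{for all }\theta,\theta',k.\notag
\end{align}
Only the selfish have incentive constraints. The value $\Omega(1)$ is the classical \emph{second best}. At the other end $\Omega(0)=W^*$, since $f_0$ then uses no resources and can give each type her favorite bundle. In Example~\ref{ex:fuel}, the first best is unique and type 1 envies type 3, so $\Omega(1)<W^*$.

\subsection{Moral homogeneity}

Let all consumers have degree of morality $\kappa$, and let $W_n^u(\kappa)$ be the supremum of welfare over all policies and their uniform equilibria. For the exact asymptotics we use a smoothness assumption.

\begin{quote}
\textbf{[S]}: $X=[0,1]^L$, $Y$ is convex and $|\Theta|\ge2$. For some $\beta>0$, the function $u(\theta,x,y)+\beta|x|^2$ is concave in $(x,y)$. On a neighborhood of $(0,1)^L\times Y$, $u$ is twice continuously differentiable, with positive partial derivatives in $x$. The rule $f^*$ assigns distinct interior bundles $x^*_\theta$ to the types.
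\end{quote}

Under [S], the gradient $\lambda=\nabla_xu(\theta,x^*_\theta,y^*)$ is the same for all types. It is the vector of Pigovian prices in units of utility, and $c(\theta)=\lambda\cdot x^*_\theta$ is the first-best expenditure of type $\theta$. Let $\Psi$ be the set of functions $\varphi:\Theta\to\mathbb R$ such that
\begin{equation}\label{eq:Psi}
u(\theta,x^*_{\theta'},y^*)-u(\theta,x^*_\theta,y^*)\le\varphi(\theta')-\varphi(\theta)\quad\text{for all }\theta,\theta'.
\end{equation}
These are the utility charges under which a selfish consumer would pick her own first-best bundle. By strict concavity, $c$ satisfies \eqref{eq:Psi} strictly for $\theta\ne\theta'$. With $\sd$ denoting the standard deviation under $p$, let
\[
\Lambda(\kappa)=\min_{\varphi\in\Psi}\sd(\varphi-\kappa c).
\]

\begin{theorem}\label{thm:rate}
Let the common degree of morality be $\kappa_n$, and write $N=n\kappa_n^2$.

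(i) If $N\to0$, then $\limsup_nW^u_n(\kappa_n)\le\Omega(1)$.

(ii) If $N\to\infty$, $\kappa_n\to\kappa_\infty$ and \textup{[S]} holds, then
\[
\sqrt{N\log N}\,\bigl(W^*-W_n^u(\kappa_n)\bigr)\longrightarrow\Lambda(\kappa_\infty).
\]
\end{theorem}

A change of strategy moves the aggregate in the thought experiment by order $\kappa$, while sampling noise is of order $n^{-1/2}$. The number $N$ is the squared ratio of the two. A moral consumer charges herself the share $\kappa$ of the social cost $c$. The remainder, $\varphi-\kappa c$, must come from the threat of a collective loss, and the cheapest threat is triggered about $\sqrt{\log N}$ standard deviations out in the tail. The constant has a simple approximation.

\begin{proposition}\label{prop:constant}
Assume \textup{[S]}, and list the first-best bundles in any order as $x^1,\dots,x^{|\Theta|}$. Let $H$ bound the norm of the Hessians of the functions $u(\theta,\cdot,y^*)$ on the convex hull of these bundles. Then
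\[
0\le(1-\kappa)\sd(c)-\Lambda(\kappa)\le\frac H4\sum_j|x^{j+1}-x^j|^2 .
\]
\end{proposition}

If the bundles form a fine grid on a curve of finite length, the right side is negligible, and we obtain the formula in the Introduction. If first-best expenditure is the same for all types, then $\Lambda=0$. This is the case in which Pigovian prices with equal incomes suffice.

\subsection{Moral heterogeneity}

Let $W_n(G)$ be the supremum of welfare over all policies and all their equilibria. We drop [S] and assume only that types are distinguishable and goods are scarce.

\begin{quote}
\textbf{[D]}: The functions $u(\theta,\cdot,y^*)-u(\theta,0,y^*)$, $\theta\in\Theta$, are nonzero, and no two are proportional. Moreover, $W^*<\sum_\theta p(\theta)\max_xu(\theta,x,y^*)$.
\end{quote}

Example~\ref{ex:fuel} satisfies both [S] and [D].

\begin{theorem}\label{thm:hetero}
Assume \textup{[D]}. For every distribution $G$ of morality on $[0,1)$,
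\[
\lim_{n\to\infty}W_n(G)=\Omega\bigl(G(\{0\})\bigr).
\]
In particular, the limit is the first best whenever $G$ has no atom at zero.
\end{theorem}

Thus the limit is the first best if everybody has degree of morality $0.01$. In Example~\ref{ex:fuel} it is strictly lower if half have degree $0.9$ and half are selfish.

The difficulty is that moral consumers must accept less than selfish ones of the same type, although they could imitate the population at large without disturbing any aggregate. The policy in the proof rewards any group whose behavior turns out to be more widespread than expected. A consumer who behaves distinctively collects this reward in her thought experiment, however small her degree of morality, and the terms of the reward induce her to report her type. In reality the reward is almost never paid. The theorem therefore marks the limit of what is possible. Unlike the quota system, this policy is finely tuned, and we do not propose it for use.

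\section{Extensions}\label{sec:ext}

\subsection{Mixed awareness and aggregate uncertainty}

Suppose that each consumer, independently with probability $\delta$, is \emph{unaware} and follows an arbitrary strategy. This covers selfish consumers as well as those who misunderstand the policy. The others optimize as before, with morality distribution $G$. Suppose also that types are independent only conditionally on an unobserved distribution $\tilde p=p+s\xi$. Here $s\in[0,1]$, and the random vector $\xi$ has mean zero, with $\sum_\theta\xi(\theta)=0$ and $|\xi(\theta)|\le p(\theta)$.

\begin{proposition}\label{prop:robust}
If $G$ has support in $[4/K,1]$, then every equilibrium of the quota system satisfies
\[
W\ge\max_{y\in A}W^*(y)-CK\bigl(n^{-1/2}+\delta+s\bigr),
\]
where $C$ depends only on $L$, $\yl$ and $|A|$.
\end{proposition}

\subsection{When uncertainty defeats morality}

Proposition~\ref{prop:robust} is informative when morality is large relative to aggregate noise. In the opposite case, part (i) of Theorem~\ref{thm:rate} extends.

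\begin{proposition}\label{prop:noise}
Let all consumers be aware and have degree of morality $\kappa_n$. Let $\xi$ have a fixed density on the hyperplane $\sum_\theta\xi(\theta)=0$, and let $s=s_n\to0$. If $\kappa_n/(s_n+n^{-1/2})\to0$, then $\limsup_nW\le\Omega(1)$ along any sequence of policies and uniform equilibria.
\end{proposition}

\section{Related literature}\label{sec:lit}

We build on three bodies of work, concerning policy for Kantian consumers, the effect of morality in given games, and incentives in large populations.

Nearest to this paper is \citet{fw26}, from whom we take the question and the treatment of morality under private information. Their work continues a line begun by \citet{laffont75} that includes \citet{du16}, \citet{ep22} and, for income taxation, \citet{munoz22}. These papers optimize over taxes or tradable quotas, whereas we optimize over all anonymous policies. \citet{hs22} and \citet{fw26} show that a binding cap with trade can switch moral motives off. Theorem~\ref{thm:quota} shows that a cap without trade can amplify them. The efficiency theorems of \citet{roemer15} assume that agents universalize fully.

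That slight morality can have a discontinuous effect was shown by \citet{rivero25} in two-person trading games. There, any positive degree eliminates inefficient equilibria when an efficient one already exists among selfish traders, while a sufficiently high degree is needed when it does not. In our setting, slight morality yields outcomes that selfish consumers cannot reach under any policy. \citet{jk24} study \emph{homo moralis} in the two-person demand game, and \citet{al22} find that modest morality improves coordination and information aggregation in elections.

The quota system is a smoothed demand game in the manner of \citet{nash53}. Its rationing is a collective penalty as in \citet{holmstrom82} and \citet{segerson88}. The link between ex ante choice and utilitarianism is due to \citet{harsanyi53}. The budget across types, and the argument that an agent can guarantee herself the target payoff, parallel \citet{js07}; see also \citet{bk23}. Their agents actually face many copies of a decision. Ours face one, and the thought experiment supplies the copies. \citet{piketty93} implements the first best with selfish agents when the realized distribution of types is known exactly. With independent types, selfish agents are rarely pivotal \citep{mp90,flp98}, and Theorem~\ref{thm:rate}(i) is a counterpart of that fact. \citet{barrett13} shows that uncertainty about a threshold undermines cooperation, which is echoed in Proposition~\ref{prop:noise}. Our proofs borrow the idea of punishing in the tail from \citet{mirrlees99}, and that of eliciting preferences with a small-probability lottery from \citet{am92}.

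\section{Concluding remarks}\label{sec:concl}

The value of Kantian morality depends on the institutions in which it operates. Under Pigovian prices it may have no effect. Under a suitable quota, a small amount can replace both the prices and the planner's information. What matters is how morality compares with aggregate noise, and how many consumers lack it altogether.

The conclusions rest on features of the model that deserve empirical scrutiny. Consumers universalize over all types, including types they know they do not have. They know the distribution of types fairly well, and the planner can commit to leaving goods undistributed. Two theoretical questions remain open. Theorem~\ref{thm:rate} concerns uniform equilibria, and we do not claim its bounds for others. Nor have we found the optimal policy when morality and aggregate noise are of the same order.

\newpage
\appendix
\noindent{\Huge\textbf{Appendix}}\bigskip

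\begin{proof}[Proof of Lemma \ref{lem:round}]
The polytope $\{z\in[0,1]^n:\sum_iz_ix_i=a\sum_ix_i\}$ contains $(a,\dots,a)$, and each of its vertices has at most $L$ fractional coordinates. Draw a vertex $z$ from a distribution with mean $(a,\dots,a)$, and then include consumer $i$ with probability $z_i$. The total is at most $\sum_iz_ix_i+L$. The lottery can be selected measurably, and it becomes anonymous if consumers are first permuted at random.
\end{proof}

\begin{lemma}\label{lem:exist}
Let $\Sigma_0\subset\Sigma$ be nonempty, closed and convex, and let $U:[0,1]\times\Sigma\times\Sigma_0\to\mathbb R$ be continuous. A \emph{reply} to $\tau\in\Sigma_0$ is a distribution of $(\kappa,\sigma)$ with first marginal $G$ under which $\sigma$ almost surely maximizes $U(\kappa,\cdot,\tau)$. If every reply has $\E[\sigma]\in\Sigma_0$, then some $\tau\in\Sigma_0$ has a reply with $\E[\sigma]=\tau$.
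\end{lemma}

\begin{proof}
Replies exist by measurable selection. A distribution $\nu$ with first marginal $G$ is a reply if and only if $\int[\max_{\sigma'}U(\kappa,\sigma',\tau)-U(\kappa,\sigma,\tau)]\,d\nu=0$. This integral is continuous in $(\nu,\tau)$ and affine in $\nu$, and $\nu$ ranges over a compact convex set. Hence the correspondence from $\tau$ to the means of its replies has nonempty convex values and a closed graph. Such a correspondence from a compact convex subset of a locally convex space into itself has a fixed point \citep{glicksberg52}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quota}]
Expected hedonic utility is continuous in the messages, so Lemma~\ref{lem:exist} with $\Sigma_0=\Sigma$ gives existence.

Fix any equilibrium and let $\epsilon=K/\sqrt n$. Implied constants depend only on $L$, $\yl$ and $|A|$. We may assume that $\epsilon$ is below any given positive constant of this kind, since otherwise the claim is trivial. For $y\in A$ and a rule $f$, put
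\[
B_y=\sum_\theta p(\theta)u(\theta,0,y),\qquad V_y(f)=\sum_\theta p(\theta)u(\theta,f(\theta),y)-B_y\ge0,
\]
and $V_y^*=W^*(y)-B_y$. Let $\sigma^y$ be the rule formed by the requests of $\sigma$ for cap $y$. Let $\bar\sigma=\frac1n\sum_j\bar\sigma_j$ and $\bar m_y=m(\bar\sigma^y)$. For a consumer with degree of morality $\kappa$, define
\[
r_y(f)=(1-\kappa)\bar m_y+\kappa m(f),\qquad\Phi_y(f)=V_y(f)\exp\bigl(-Ke_y(r_y(f))\bigr).
\]

\emph{Step 1: the probability of being served.} Consider $i$'s thought experiment for any $\sigma$ and any $\kappa\in[0,1]$. Condition on everything that concerns $i$ and one other consumer $j$. Then $|\bar x(y)-r_y(\sigma^y)|_\infty\le2/n+Z$, where $nZ$ is the maximum norm of the centered sum of the other $n-2$ requests. These are independent, so Hoeffding's inequality gives $\Pr(Z>z)\le2Le^{-2nz^2}$. The function $Ke_y$ is Lipschitz in the maximum norm with constant $t=2K/\yl$. Integrating the tail bound gives $\E[e^{\pm tZ}]=1+O(\epsilon)$. Hence the conditional expectation of $\exp(-Ke_y(\bar x(y)))$ is
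\begin{equation}\label{eq:serve}
\exp\bigl(-Ke_y(r_y(\sigma^y))+O(\epsilon)\bigr).
\end{equation}

\emph{Step 2: optimal requests.} Moral utility is the expectation of $u(\theta_i,0,y)$, which does not depend on requests, plus one term for each $y\in A$, the expected gain from being served when $y$ is chosen. Let $a_y\ge n^{-1/2}/|A|$ be the probability, in the thought experiment, that $y$ is chosen by the uniform draw or by another consumer's vote. By \eqref{eq:serve}, these events contribute $a_y\Phi_y(\sigma^y)e^{O(\epsilon)}$ to the term for $y$. The event that $i$'s own vote is drawn contributes between $0$ and $n^{-1}\Phi_y(\sigma^y)e^{O(\epsilon)}$. As $n^{-1}=O(\epsilon a_y)$, the whole term is $a_y\Phi_y(\sigma^y)e^{O(\epsilon)}$. Changing only the requests for $y$ affects neither $a_y$ nor the other terms. Hence there is $\eta=O(\epsilon)$, which we may assume is below $1$, such that every best response $\sigma$ satisfies
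\begin{equation}\label{eq:near}
\Phi_y(\sigma^y)\ge e^{-\eta}\Phi_y(f)\quad\text{for all }f\text{ and all }y\in A.
\end{equation}

\emph{Step 3: excess demand is small.} Let $\bar e=e_y(\bar m_y)$. We claim that
\begin{equation}\label{eq:claims}
\min\bigl\{\Phi_y(\sigma^y),\,V_y(\sigma^y)e^{-K\bar e}\bigr\}\ge V^*_y-O(\epsilon),\qquad V_y(\bar\sigma^y)\le V_y^*+O(\epsilon),
\end{equation}
for every best response $\sigma$. If $V_y^*=0$, thinning shows that $V_y$ vanishes identically, and the claim is trivial. So let $V_y^*>0$. Then $\Phi_y(\sigma^y)>0$ by \eqref{eq:near}.

Suppose $\bar e>0$, and let good $l$ attain the maximum in $e_y(\bar m_y)$. With positive probability, some consumer with $\kappa\ge4/K$ uses a best response $\sigma$ with $m_l(\sigma^y)\ge\bar m_{y,l}$. For her, $e'=e_y(r_y(\sigma^y))\ge\bar e$. Put $a=\min\{1/2,e'/\kappa\}$ and let $f$ be $\sigma^y$ thinned by the factor $1-a$. Then
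\[
r_y(f)=(1-a)r_y(\sigma^y)+a(1-\kappa)\bar m_y\le(1-a\kappa)(1+e')(y-L/n),
\]
so $e_y(r_y(f))\le e'-a\kappa$. Now \eqref{eq:near} gives $\log(1-a)+K\kappa a\le\eta$. Since $\log(1-a)\ge-2a\ge-K\kappa a/2$, we get $K\kappa a\le2\eta<2$. This excludes $a=1/2$. Hence $K\bar e\le Ke'=K\kappa a\le2\eta$, and $K\bar e\le2\eta$ also holds if $\bar e=0$.

Next let $f$ be a rule attaining $W^*(y)$, thinned by the factor $1-L/(n\yl)$. Then $m(f)\le y-L/n$, so $e_y(r_y(f))\le\bar e$ for every $\kappa$. By \eqref{eq:near}, every best response has $V_y(\sigma^y)\ge\Phi_y(\sigma^y)\ge e^{-3\eta}V_y(f)$. This proves the first part of \eqref{eq:claims}. Thinning $\bar\sigma^y$ by the factor $1/(1+\bar e)$ gives a rule with mean at most $y$, which proves the second.

Let $\Delta(\sigma)=\sum_{y\in A}(V_y(\sigma^y)-V_y^*)^+$. Since $V_y$ is affine, the two parts of \eqref{eq:claims} together imply $\frac1n\sum_i\E[\Delta(\sigma_i)]=O(\epsilon)$.

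\emph{Step 4: optimal votes.} Let $y^\circ$ maximize $W^*(y)$ on $A$, and let $v_\sigma$ be the distribution of votes under $\sigma$. Compare a best response $\sigma$ with the strategy that makes the same requests and always votes for $y^\circ$. The change matters only if the drawn voter is the consumer herself or one who has switched. Given that a vote is drawn, these events have probabilities $1/n$ and $\kappa(n-1)/n$. Using \eqref{eq:serve} and $1/(\kappa(n-1))=O(\epsilon)$, optimality gives
\begin{equation}\label{eq:vote}
\sum_yv_\sigma(y)\bigl(B_y+\Phi_y(\sigma^y)\bigr)\ge B_{y^\circ}+\Phi_{y^\circ}(\sigma^{y^\circ})-O(\epsilon)\ge W^*(y^\circ)-O(\epsilon).
\end{equation}
The left side is at most $\sum_yv_\sigma(y)W^*(y)+\Delta(\sigma)$. Averaging over the population,
\begin{equation}\label{eq:avgvote}
\sum_yv_{\bar\sigma}(y)W^*(y)\ge W^*(y^\circ)-O(\epsilon).
\end{equation}

\emph{Step 5: welfare.} Actual play is the case $\kappa=0$ of Step 1. Given that another consumer's vote selects $y$, a consumer who uses a best response thus has expected hedonic utility at least $W^*(y)-O(\epsilon)$, by \eqref{eq:claims}. This event has probability at least $(1-n^{-1/2})(v_{\bar\sigma}(y)-1/n)$, so \eqref{eq:avgvote} yields $W\ge W^*(y^\circ)-O(\epsilon)$. For moral utility, use \eqref{eq:vote} when the drawn voter has switched, and \eqref{eq:serve}, \eqref{eq:claims} and \eqref{eq:avgvote} when she has not.
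\end{proof}

\begin{lemma}\label{lem:limit}
Let $\delta\in(0,1]$, and let $P$ be the distribution on $\Theta\times\{0,1\}$ with $P(\theta,0)=\delta p(\theta)$ and $P(\theta,1)=(1-\delta)p(\theta)$. For each $n$, consider a random feasible outcome and pairs $(\theta_i,k_i)$, each with distribution $P$, whose empirical distribution $\hat P$ tends to $P$ in probability. Where $P(\theta',k)>0$, let
\[
u_n(\theta;\theta',k)=\frac1n\sum_i\E\bigl[u(\theta,x_i,y)\mid(\theta_i,k_i)=(\theta',k)\bigr].
\]
If $u_n(\theta;\theta,0)\ge u_n(\theta;\theta',k)-o(1)$ in all these cases, then $\limsup_nW\le\Omega(\delta)$.
\end{lemma}

\begin{proof}
Let $f_k(\theta)$ be the empirical distribution of the bundles of consumers with pair $(\theta,k)$, or the bundle $0$ if there are none. If $\delta=1$, set $f_1=f_0$ instead. Then
\[
u_n(\theta;\theta',k)=\E\Bigl[\frac{\hat P(\theta',k)}{P(\theta',k)}\,u(\theta,f_k(\theta'),y)\Bigr].
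\]
By compactness, any subsequence has a further subsequence along which the distribution of $(y,f_0,f_1)$ converges weakly to some $\mu$. As $\hat P\to P$, feasibility implies that $\mu$ is a lottery over plans, and $u_n\to u_\mu$. So $\mu$ satisfies the constraints in \eqref{eq:omega}, and $W$ converges to its value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Write $\kappa=\kappa_n$ and $\langle a,b\rangle=\sum_\theta p(\theta)a(\theta)b(\theta)$. For a stochastic matrix $T$ on $\Theta$, let $h=pT/p-1$, which has mean zero under $p$. Given a uniform equilibrium $\sigma$, let $T\sigma$ be the strategy under which type $\theta$ draws $\theta'$ from $T(\theta,\cdot)$ and then plays $\sigma(\theta')$. In the thought experiment for $T\sigma$, the others act like users of $\sigma$ with independent types drawn from $p(1+\kappa h)$. Let $u_n(\theta;\theta')=\E[u(\theta,x_1,y)\mid\theta_1=\theta']$ in equilibrium.

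\medskip\noindent\emph{Part (i).} The chi-squared divergence of $n-1$ draws from $p(1+\kappa h)$ relative to $n-1$ draws from $p$ is $(1+\kappa^2\langle h,h\rangle)^{n-1}-1\to0$. So the total variation distance vanishes too, and the moral utility of $T\sigma$ is
\begin{equation}\label{eq:selfish}
\sum_{\theta,\theta'}p(\theta)T(\theta,\theta')u_n(\theta;\theta')+o(1).
\end{equation}
Letting $T$ move a single type gives $u_n(\theta;\theta)\ge u_n(\theta;\theta')-o(1)$. Now apply Lemma~\ref{lem:limit} with $\delta=1$.

\medskip For part (ii), let
\[
\Gamma(T)=\sum_{\theta,\theta'}p(\theta)T(\theta,\theta')\bigl[u(\theta,x^*_{\theta'},y^*)-u(\theta,x^*_\theta,y^*)\bigr].
\]
Note that $\varphi\in\Psi$ if and only if $\Gamma(T)\le\langle h,\varphi\rangle$ for all $T$.

\medskip\noindent\emph{Part (ii): no policy loses less.}

\emph{Step 1: a welfare inequality.} Under [S] we have $y^*=\sum_\theta p(\theta)x^*_\theta$. Let $b_\theta=\nabla_yu(\theta,x^*_\theta,y^*)$, with mean $\bar b$ under $p$ and $\hat b$ under $\hat p$. Moving $y^*$ and all bundles slightly in the direction $y-y^*$ is feasible, so $(\lambda+\bar b)\cdot(y-y^*)\le0$ for all $y\in Y$. Let $v(\theta)=u(\theta,x^*_\theta,y^*)-c(\theta)+\lambda\cdot y^*$, whose mean is $W^*$, and let $Q=\frac1n\sum_i|x_i-x^*_{\theta_i}|^2$. By the concavity in [S], every feasible outcome satisfies
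\[
\bar u\le\sum_\theta\hat p(\theta)v(\theta)-\lambda\cdot(y-\bar x)-\beta Q+(\hat b-\bar b)\cdot(y-y^*).
\]
Moreover, $|y-\bar x|^2\le\lambda\cdot(y-\bar x)/\min_l\lambda_l$, and
\[
|y-y^*|^2\le3|y-\bar x|^2+3Q+O(\|\hat p-p\|^2).
\]
Since $|\hat b-\bar b|=O(\|\hat p-p\|)$, Young's inequality yields constants $C_1,C_2>0$ with
\[
D:=\sum_\theta\hat p(\theta)v(\theta)+C_1\|\hat p-p\|^2-\bar u\ \ge\ C_2\bigl(Q+|y-y^*|^2\bigr).
\]
The variable $D$ is bounded uniformly in $n$, and $\E[D]=W^*-W+O(1/n)$.

Take any subsequence of policies and uniform equilibria along which $\sqrt{N\log N}\,\E[D]$ has a finite limit $R$. As $N\le n$, it suffices to show that $R\ge\Lambda(\kappa_\infty)$. Since $\E[D]\to0$, symmetry gives $u_n(\theta;\theta')\to u(\theta,x^*_{\theta'},y^*)$.

\emph{Step 2: a first-order condition.} Fix $T$ and let $S=\sum_jh(\theta_j)$. The moral utility of $(1-a)\sigma+aT\sigma$ is a polynomial in $a$ whose derivative at $a=0$ is nonpositive. Therefore
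\[
\Gamma(T)+\kappa\,\E\bigl[u(\theta_1,x_1,y)(S-h(\theta_1))\bigr]\le o(1).
\]
By symmetry, $\E[u(\theta_1,x_1,y)S]=\E[\bar uS]=\langle v,h\rangle-\E[DS]+O(n^{-1/2})$. Also, $\E[u(\theta_1,x_1,y)h(\theta_1)]\to\langle v+c,h\rangle$. Hence
\begin{equation}\label{eq:foc}
\Gamma(T)-\kappa\langle h,c\rangle\le\kappa\,\E[DS]+o(1).
\end{equation}

\emph{Step 3: a tail bound.} Suppose $h\ne0$. Put $z=\sd(h)\sqrt{n\log N}$ and $t=\sqrt{(\log N)/n}/\sd(h)$. Then $tz=\log N$, and $\E[e^{tS}]=(1+o(1))\sqrt N$ because $nt^3\to0$. Thus
\[
\kappa\,\E[(S-z)^+]\le\frac\kappa t\,\E[e^{t(S-z)}]=O\bigl(1/\sqrt{\log N}\bigr).
\]
As $D$ is nonnegative and bounded, $\kappa\E[DS]\le\kappa z\E[D]+o(1)$, and the right side tends to $R\sd(h)$. By \eqref{eq:foc},
\[
\Gamma(T)-\kappa_\infty\langle h,c\rangle\le R\sd(h)\quad\text{for all }T,
\]
where the case $h=0$ follows directly from \eqref{eq:foc}. The right side is the maximum of $\langle h,\psi\rangle$ over functions $\psi$ with mean zero and $\sd(\psi)\le R$. Both $\Gamma$ and $h$ are affine in $T$. By the minimax theorem, a single such $\psi$ satisfies $\Gamma(T)\le\langle h,\kappa_\infty c+\psi\rangle$ for all $T$. Hence $\kappa_\infty c+\psi\in\Psi$ and $\Lambda(\kappa_\infty)\le R$.

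\medskip\noindent\emph{Part (ii): a policy that attains the bound.}

\emph{Step 4: construction.} Messages are reported types $\theta'_j$, so strategies are stochastic matrices $T$. Let $T_0$ be truth-telling and let $\varepsilon$ be the ex ante probability of a false report under $T$. Then $h=O(\varepsilon)$.

Fix $\eta\in(0,1)$. Mix a minimizer in the definition of $\Lambda(\kappa_\infty)$ with a small weight on $c$, and perturb it slightly if necessary. This gives $\gamma>0$ and a nonzero $\psi$ with mean zero and $\sd(\psi)\le\Lambda(\kappa_\infty)+\eta$ such that
\begin{equation}\label{eq:slack}
\Gamma(T)-\kappa_\infty\langle h,c\rangle\le g-\gamma\varepsilon\quad\text{for all }T,\quad\text{where }g=\langle h,\psi\rangle.
\end{equation}
Let $w(\theta,x)=u(\theta,x,y^*)-u(\theta,0,y^*)$ and $V=\sum_\theta p(\theta)w(\theta,x^*_\theta)>0$. Define
\[
t=\frac{1-\eta}{\sd(\psi)}\sqrt{\frac{\log N}n},\qquad\alpha=\frac1{(n-1)\kappa tV},\qquad Z_i=\prod_{j\ne i}\bigl(1+t\psi(\theta'_j)\bigr),
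\]
and $d=\frac1n\sum_jx^*_{\theta'_j}-y^*$. Both $t$ and $\alpha$ tend to zero. Choose $d_0>0$ so small that the closed balls of radius $d_0$ around the first-best bundles are interior, and $d_0|\nabla w(\theta,x^*_{\theta'})-\lambda|\le\gamma/8$ for all $\theta,\theta'$. Let $\chi$ be a smooth function into $[0,1]$ that equals $1$ near $0$ and vanishes for $|d|\ge d_0$.

The planner produces $y^*$. Consumer $i$ receives $x^*_{\theta'_i}-d$ with probability $\chi(d)(1-\alpha Z_i)^+$, and $0$ otherwise. These bundles average to $y^*$ when everybody is served, so the outcome is feasible.

Suppose the others are truthful. In consumer 1's thought experiment for $T$, their reports are independent draws from $r=p(1+\kappa h)$. Let $Z=Z_1$ and $\tilde w=\chi(d)w(\theta_1,x^*_{\theta'_1}-d)\in[0,1]$, taken to be $0$ where $\chi(d)=0$. Let $F(T,q)$ be the expectation of $\tilde w$ when she uses $T$ and the other reports are independent draws from $q$. Up to a constant, her moral utility is
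\[
J(T)=F(T,r)-\Pi(T),\qquad\Pi(T)=\E\bigl[\tilde w\min\{1,\alpha Z\}\bigr].
\]
As a function of $d$, $\tilde w$ has bounded first and second derivatives, and one report moves $d$ by $O(1/n)$. So $F$ is Lipschitz, uniformly in $n$. Under truth-telling $\E[d]=0$ and $\E|d|^2=O(1/n)$, and the gradient of $\tilde w$ at $d=0$ is $-\lambda$ for every type. Thus $F(T_0,p)=V+O(1/n)$. Since $\Pi(T_0)\le\alpha$, we have $J(T_0)\to V$.

We show that $J(T)\le J(T_0)$ for all $T$ when $n$ is large. We may assume $F(T,r)\ge V/2$. All estimates below are uniform in $T$. Put $\varepsilon_n=\alpha N^{\eta/4}$, so that $\varepsilon_n\to0$ and $\sqrt n\,\varepsilon_n\to\infty$.

\emph{Step 5: the gain from lying.} We claim that for large $n$,
\begin{equation}\label{eq:gain}
F(T,r)-F(T_0,p)\le g-\tfrac34\gamma\varepsilon.
\end{equation}
Let first $\varepsilon\le\varepsilon_n$. Then $d\to0$ in probability, so $F(T,r)-F(T_0,r)=\Gamma(T)+o(\varepsilon)$. For $a\in[0,1]$, the derivative of $F(T_0,p(1+a\kappa h))$ in $a$ is
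\[
(n-1)\kappa\sum_\theta p(\theta)h(\theta)\,\E[\tilde w\mid\theta'_2=\theta].
\]
By Taylor's formula, the conditional expectation equals a term independent of $\theta$, minus $c(\theta)/n$, plus $o(1/n)$. So the derivative is $-\kappa\langle h,c\rangle+o(\varepsilon)$, and \eqref{eq:gain} follows from \eqref{eq:slack}.

Let next $\varepsilon>\varepsilon_n$. Replacing $d$ by $\bar d=\kappa\sum_\theta p(\theta)h(\theta)x^*_\theta$ changes $F(T,r)$ by $O(n^{-1/2})=o(\varepsilon)$. As $F(T,r)\ge V/2$, we must have $|\bar d|<d_0$. Concavity of $w$ and the choice of $d_0$ then give
\[
F(T,r)\le V+\Gamma(T)-\lambda\cdot\bar d+\gamma\varepsilon/8+o(\varepsilon).
\]
Since $\lambda\cdot\bar d=\kappa\langle h,c\rangle$, \eqref{eq:gain} again follows from \eqref{eq:slack}.

\emph{Step 6: a change of measure.} Let $\bar Z=\E[Z]=(1+\kappa tg)^{n-1}$. By Bernoulli's inequality,
\begin{equation}\label{eq:bern}
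\alpha\bar Z\ge\alpha+g/V.
\end{equation}
The ratio $Z/\bar Z$ is the likelihood ratio of draws from $\tilde r=r(1+t\psi)/(1+\kappa tg)$ relative to draws from $r$. Let $\varepsilon\le\varepsilon_n$. Then $F(T,\tilde r)\to V$. Under $\tilde r$, the variable $\log(Z/\bar Z)$ is a sum of $n-1$ independent terms of size $O(t)$. Its variance is $O(\log N)$, and its mean is
\[
(1+o(1))\,nt^2\sd(\psi)^2/2=\bigl((1-\eta)^2/2+o(1)\bigr)\log N.
\]
On the other hand, $\log(1/\varepsilon_n)=(1/2-\eta/4+o(1))\log N$, and $(1-\eta)^2/2<1/2-\eta/4$. Chebyshev's inequality gives
\begin{equation}\label{eq:tilt}
\Pr\nolimits_{\tilde r}\bigl(Z/\bar Z>1/a\bigr)\to0\quad\text{whenever }0<a=O(\varepsilon_n).
\end{equation}
Write $\tilde r_0=p(1+t\psi)$ for the value of $\tilde r$ at $T=T_0$.

\emph{Step 7: small deviations.} Let $\varepsilon\le4\alpha/\gamma$. We have
\[
\Pi(T)=\alpha\bar ZF(T,\tilde r)-\E\bigl[\tilde w(\alpha Z-1)^+\bigr].
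\]
By \eqref{eq:bern} and the Lipschitz property of $F$, the first term exceeds its value at $T_0$ by at least $g-o(\varepsilon)$. Let $\rho=\prod_{j\ne1}(1+\kappa h(\theta'_j))$. The expectation in the second term exceeds its value at $T_0$ by at most
\[
\E_p\bigl[(\alpha Z-1)^+(\varepsilon+|\rho-1|)\bigr]\le\alpha\varepsilon+\alpha\Pr\nolimits_{\tilde r_0}(\alpha Z>1)^{1/2}\,\E_{\tilde r_0}\bigl[(\rho-1)^2\bigr]^{1/2}.
\]
Under $\tilde r_0$, the factors of $\rho$ are independent, with mean $1+\kappa tg$ and variance $O(\kappa^2\varepsilon^2)$. Here $n\kappa tg=O(\varepsilon/\alpha)$ and $n\kappa^2\varepsilon^2=O(\varepsilon^2/\alpha^2)$, and $\varepsilon/\alpha$ is bounded. Hence $\E_{\tilde r_0}[(\rho-1)^2]=O(\varepsilon^2/\alpha^2)$, and by \eqref{eq:tilt} the last display is $o(\varepsilon)$. So $\Pi(T)-\Pi(T_0)\ge g-o(\varepsilon)$, and \eqref{eq:gain} gives $J(T)\le J(T_0)$.

\emph{Step 8: larger deviations.} Let $\varepsilon>4\alpha/\gamma$. Then $\Pi(T_0)\le\gamma\varepsilon/4$, so
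\[
J(T)-J(T_0)\le g-\gamma\varepsilon/2-\Pi(T).
\]
We may therefore assume $g>\gamma\varepsilon/2$. If $\varepsilon\le\varepsilon_n$, put $a=g/V$. By \eqref{eq:bern},
\[
\min\{1,\alpha Z\}\ge a\,(Z/\bar Z)\,\mathbf 1\{Z/\bar Z\le1/a\}.
\]
So \eqref{eq:tilt} gives $\Pi(T)\ge a(F(T,\tilde r)-o(1))=g-o(\varepsilon)$, and $J(T)<J(T_0)$. If $\varepsilon>\varepsilon_n$, then under $r$ the variable $\log(\alpha Z)$ has variance $O(\log N)$ and mean at least
\[
g/(\alpha V)-O(\log N)\ge\gamma N^{\eta/4}/2-O(\log N).
\]
Hence $\alpha Z\ge1$ with probability tending to one, and $J(T)=o(1)<J(T_0)$.

Truth-telling is thus a uniform equilibrium for large $n$. Its welfare loss is
\[
V-J(T_0)\le\alpha F(T_0,\tilde r_0)+O(1/n)=\frac{(1+o(1))\sd(\psi)}{(1-\eta)\sqrt{N\log N}}.
\]
Letting $\eta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:constant}]
The first inequality holds because $c\in\Psi$. By Taylor's formula, the left side of \eqref{eq:Psi} is at least $c(\theta')-c(\theta)-\frac H2|x^*_{\theta'}-x^*_\theta|^2$. Apply this in both directions. For any $\varphi\in\Psi$, the values of $\varphi-c$ at the $j$th and $(j+1)$th types then differ by at most $\frac H2|x^{j+1}-x^j|^2$. A standard deviation is at most half the range, so $\sd(\varphi-c)\le\frac H4\sum_j|x^{j+1}-x^j|^2$. Finally, $\sd(\varphi-\kappa c)\ge(1-\kappa)\sd(c)-\sd(\varphi-c)$.
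\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hetero}]
Let $\delta=G(\{0\})$. If $\delta=0$, then $\limsup_nW_n(G)\le\Omega(0)$ by \eqref{eq:fb}. If $\delta>0$, put $k_i=\mathbf 1\{\kappa_i>0\}$. In any equilibrium, a selfish consumer $i$ of type $\theta$ could send the messages that she sends when her pair is $(\theta',k)$. So Lemma~\ref{lem:limit} gives $\limsup_nW_n(G)\le\Omega(\delta)$. It remains to approach this bound.

\emph{Step 1: ingredients.} Fix $\zeta\in(0,1)$ and let $\gamma=\zeta\yl/4$. Choose $0<\kappa_0<\kappa_1<1$ such that $G$ gives mass at least $1-\gamma$ to $\{0\}\cup[\kappa_0,\kappa_1]$. Let $\mu$ solve \eqref{eq:omega}.

By [D], there is a finite set $X_0\subset X\setminus\{0\}$ on which the nonnegative vectors $w_\theta=u(\theta,\cdot,y^*)-u(\theta,0,y^*)$ are nonzero and pairwise nonproportional. Let the lottery $\ell(\theta)$ give $x\in X_0$ with probability $w_\theta(x)/(|w_\theta|\,|X_0|)$, and $0$ otherwise. The gain of type $\theta$ from $\ell(\theta')$ is $w_\theta\cdot w_{\theta'}/(|w_{\theta'}|\,|X_0|)$. By the Cauchy--Schwarz inequality, at $y^*$ she strictly prefers $\ell(\theta)$ to every other $\ell(\theta')$ and to $0$.

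Let $f^+$ follow $f^*$, except that with a small positive probability it gives each type her favorite bundle at $y^*$. By [D], its value $W^+=\sum_\theta p(\theta)u(\theta,f^+(\theta),y^*)$ exceeds $W^*$. Choose that probability, an integer $J\ge2$, and $\zeta',\omega>0$ so that
\[
\kappa_1m(f^+)+1/J<y^*\ \text{ in every coordinate},\qquad(1-\zeta')W^+\ge W^*+2\omega.
\]

\emph{Step 2: the policies.} A message consists of a \emph{report} in $\Theta\times\{0,1\}$, a \emph{wish} in $\Theta$ and a \emph{label} in $\{1,\dots,J\}$. Let $q_\sigma$ be the distribution of messages under a strategy $\sigma$, and $\hat q$ their empirical distribution. For a label $j$, write $q(j)$ for its probability under $q$. Given a strategy $\tau$, define the following rules. Bundles are drawn independently, consumers not mentioned get $0$, and everybody gets $0$ if the draws are infeasible.
\begin{itemize}
\item Rule $\mathsf P$: Draw a plan from $\mu$ and produce its $y$. With probability $1-\zeta$, a consumer who reports $(\theta,k)$ gets a draw from $f_k(\theta)$.
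\item Rule $\mathsf E_k$, for $k=0,1$: Produce $y^*$ and select $\lfloor n\yl\rfloor$ consumers at random. A selected consumer who reports $(\theta,k)$ gets a draw from $\ell(\theta)$.
\item Rule $\mathsf B$: Produce $y^*$ and select label $j$ with probability proportional to $(\hat q(j)-q_\tau(j))^++1/n$. A consumer with that label and wish $\theta$ gets a draw from $f^+(\theta)$.
\end{itemize}
Rule $\mathsf E_k$ is always feasible, and a consumer's expected utility under it does not depend on the messages of others. For large $n$, type $\theta$ prefers the report $(\theta,k)$ under $\mathsf E_k$ to any other by at least a constant $\beta_0>0$.

\emph{Policy $\tau$} enters the \emph{normal regime} with probability
\[
\min\bigl\{1,(2-n^{1/3}\|\hat q-q_\tau\|)^+\bigr\},
\]
and the \emph{reward regime} otherwise. The normal regime uses $\mathsf E_0$ with probability $\zeta$ and otherwise $\mathsf P$. The reward regime uses $\mathsf E_1$ with probability $\zeta'$ and otherwise $\mathsf B$.

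Call the joint distribution of type and report \emph{truthful} if each type $\theta$ reports $(\theta,0)$ with probability $\delta$ and $(\theta,1)$ otherwise. Let $\Sigma_0$ be the closed convex set of strategies for which this joint distribution is within $2\gamma$ of the truthful one in total variation. We study best responses under policy $\tau\in\Sigma_0$ when the others have mean strategy $\tau$. All $o(1)$ terms are uniform in $\tau$, in the consumer's strategy and in $\kappa\in\{0\}\cup[\kappa_0,\kappa_1]$.

\emph{Step 3: selfish consumers.} Whatever message a selfish consumer sends, the regime is normal with probability $1-o(1)$. Under $\mathsf P$, given the plan, the expected bundle of another consumer is at most $(1-\zeta)(y+2\gamma)\le y-\zeta\yl/2$. So the draws are feasible with probability $1-o(1)$. By the constraints in \eqref{eq:omega}, type $\theta$ gains at most $o(1)$ under $\mathsf P$ from a report other than $(\theta,0)$, and she loses at least $\beta_0$ under $\mathsf E_0$. For large $n$ she therefore reports $(\theta,0)$.

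\emph{Step 4: moral consumers.} Let $\kappa\in[\kappa_0,\kappa_1]$. Write $U(\sigma)$ for moral utility under policy $\tau$, and $U'(\sigma)$ for moral utility under the policy that always uses the reward regime. In the thought experiment, the others' messages are independent draws from $r=(1-\kappa)q_\tau+\kappa q_\sigma$. By altering her message with probability $\|q_\sigma-r\|\le\|q_\sigma-q_\tau\|$, the consumer obtains a strategy $\sigma'$ with $q_{\sigma'}=r$. Using $\sigma'$ against draws from $r$ yields the welfare of the profile in which everybody uses $\sigma'$. Hence \eqref{eq:fb} gives
\[
\max\{U(\sigma),U'(\sigma)\}\le W^*+\|q_\sigma-q_\tau\|+o(1).
\]
If the left side is at least $W^*+3\omega/2$, then for large $n$ we have $\|r-q_\tau\|\ge\kappa_0\omega$, and the normal regime has probability $o(1)$ in the thought experiment. Thus
\begin{equation}\label{eq:regime}
\max\{U(\sigma),U'(\sigma)\}\ge W^*+3\omega/2\quad\Longrightarrow\quad U(\sigma)=U'(\sigma)+o(1).
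\end{equation}

Some label $j$ has $q_\tau(j)\le1/J$. Suppose the consumer always uses this label and states her type as her wish. Then $r(j)-q_\tau(j)\ge\kappa_0/2$, while $r(j')\le q_\tau(j')$ for all other labels. So with probability $1-o(1)$ the reward regime applies and $\mathsf B$, if used, selects $j$. The expected bundle of another consumer is then at most $\kappa_1m(f^+)+1/J<y^*$, so the draws are feasible with probability $1-o(1)$. This strategy yields at least $(1-\zeta')W^+-o(1)$. Hence every best response $\sigma$ has $U(\sigma)\ge W^*+2\omega-o(1)$.

Let $\varepsilon$ be the probability that such a $\sigma$ makes a report other than $(\theta,1)$, where $\theta$ is the true type. Let $\tilde\sigma$ always report $(\theta,1)$ and choose wishes and labels as $\sigma$ does. Rule $\mathsf B$ ignores reports, so $U'(\tilde\sigma)\ge U'(\sigma)+\zeta'\beta_0\varepsilon$. Applying \eqref{eq:regime} first to $\sigma$ and then to $\tilde\sigma$ gives $U(\tilde\sigma)\ge U(\sigma)+\zeta'\beta_0\varepsilon-o(1)$. Thus $\varepsilon=o(1)$.

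\emph{Step 5: equilibrium.} By Steps 3 and 4, the mean of any reply to $\tau$ is within $\gamma+o(1)$ of truthful, and so lies in $\Sigma_0$ for large $n$. Moral utility is continuous in $(\kappa,\sigma,\tau)$, where $\tau$ enters both the policy and the behavior of others. By Lemma~\ref{lem:exist}, some $\tau\in\Sigma_0$ is the mean strategy of an equilibrium of policy $\tau$. As in Step 3, the regime is then normal and the draws under $\mathsf P$ are feasible with probability $1-o(1)$. Since utility is nonnegative,
\[
W\ge(1-\zeta)^2\bigl(\Omega(\delta)-2\gamma\bigr)-o(1).
\]
Letting $\zeta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:robust}]
Repeat the proof of Theorem~\ref{thm:quota} with $\epsilon=K(n^{-1/2}+\delta+s)$, and let $\bar\sigma$ be the mean strategy of aware consumers. Conditionally on $\tilde p$, the requests are independent, and their means differ by at most $\delta+s$ in each coordinate from those used in Step 1. So \eqref{eq:serve} holds conditionally on $\tilde p$. The probabilities $a_y$ now include the votes of unaware consumers. Since $\tilde p(\theta)/p(\theta)\in[1-s,1+s]$, conditioning on $\tilde p$ changes $a_y$, $v_\sigma(y)$, $B_y$ and $V_y(f)$ by factors $e^{O(s)}$. Hence \eqref{eq:near}--\eqref{eq:avgvote} hold as before. In Step 5, the consumer and the drawn voter are both aware with probability at least $1-2\delta$, and utility is nonnegative otherwise.
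\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noise}]
The empirical distribution of types still tends to $p$. As in part (i) of Theorem~\ref{thm:rate}, it therefore suffices to prove \eqref{eq:selfish}. Replacing consumer 1's type by an independent draw from $p$ changes her moral utility and each $u_n(\theta;\theta')$ by $O(s_n)$. In the thought experiment for $T\sigma$, the others act like users of $\sigma$ whose types are drawn from $\tilde p+\kappa_n(\tilde pT-\tilde p)$. We must show that the distribution of their type profile changes by $o(1)$ in total variation.

By passing to subsequences, we may assume that $\kappa_n\sqrt n\to0$ or $\kappa_n/s_n\to0$. In the first case, use the chi-squared bound conditionally on $\tilde p$. In the second, the new distribution is $p+s_n\xi'$, where
\[
\xi'=\xi+\kappa_n(\xi T-\xi)+(\kappa_n/s_n)(pT-p).
\]
The map $\xi\mapsto\xi'$ is an affine map of the hyperplane that tends to the identity. Hence the density of $\xi'$ tends in $L^1$ to that of $\xi$, and the claim follows.
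\end{proof}

\end{document}
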